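\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\n}{\mathbf n}
\newcommand{\s}{\mathbf s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\M}{\mathsf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ghp}{\operatorname{dist}_{\mathrm{GHP}}}
\newcommand{\one}{\mathbf 1}

\title{Scaling limit of the clusters of the random current measure on regular expanders}
\author{Claude}
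\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint scaling limit of all the clusters of the near-critical single and double random currents, as measured metric spaces, on regular expanders with few short cycles. This class contains the complete graph and the random $d$-regular graph for every $d\ge3$. The limit is explicit: it consists of segments and Poisson--Dirichlet circles, glued at Poisson pairs of points. This extends a theorem of Krachun, Panagiotis and Panis on the sizes of the clusters of the sources in the complete graph. Up to a change of units, the limit of the double current does not depend on the degree, whereas that of the single current does. We also obtain the $\varphi^4$ limit of the magnetisation on these graphs throughout the critical window.
\end{abstract}

\section{Introduction}

Let $G_n=(V_n,E_n)$ be a simple $d_n$-regular graph on $n$ vertices, where $n\to\infty$ along some sequence, $d_n\ge3$, and $d_n\to d\in\{3,4,\dots,\infty\}$. Given real numbers $\lambda_n\to\lambda\in\mathbb R$, define the inverse temperature $\beta$ by
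\begin{equation}\label{eq:beta}
\tanh\beta=\frac1{d_n-1}\Big(1-\frac{\lambda_n}{\sqrt n}\Big).
\end{equation}
The Ising measure $\langle\cdot\rangle_n$ gives $\sigma\in\{\pm1\}^{V_n}$ a probability proportional to $\exp(\beta\sum_{xy\in E_n}\sigma_x\sigma_y)$. The choice $\lambda_n=0$ is the critical point of the $d_n$-regular tree. On the complete graph $K_n$, \eqref{eq:beta} includes the Curie--Weiss window $\beta=\frac1n(1-\lambda/\sqrt n)$.

We study the random current representation of this model \cite{GHS,Aiz}. A \emph{current} is a function $\n:E_n\to\{0,1,\dots\}$, and its set of \emph{sources} $\partial\n$ consists of the vertices $x$ for which $\sum_{e\ni x}\n_e$ is odd. For $S\subset V_n$ of even size, let
\[
\mathbb P^S_n[\n]\ \propto\ \one[\partial\n=S]\prod_{e\in E_n}\frac{\beta^{\n_e}}{\n_e!}.
\]
Fix $q\in\{1,2\}$ and integers $k_1,\dots,k_q\ge0$ with sum $k$. Let $\s=(s_1,\dots,s_{2k})$ be distinct vertices. The first $2k_1$ of them form $S_1$, and the others form $S_2$. Take independent currents $\n_c\sim\mathbb P_n^{S_c}$ for $1\le c\le q$; we call $c$ the \emph{colour}. The \emph{trace} is the graph formed by $V_n$ and the edges on which some $\n_c$ is positive, and its components are the \emph{clusters}. A cluster is \emph{odd} if it contains an edge on which some $\n_c$ is odd. Every source lies in an odd cluster.

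Krachun, Panagiotis and Panis \cite[Theorem~1.1]{KPP} proved that on $K_n$ the sizes of the clusters of the sources, divided by $\sqrt n$, converge jointly with the partition of the sources into clusters. Their limit is a sum over multigraphs, obtained by exact enumeration. They also indicate how to reach a cluster without sources by conditioning on an edge. We strengthen their theorem in three ways. We treat all clusters simultaneously, we obtain their geometry as well as their sizes, and we replace $K_n$ by any sequence of graphs satisfying the following two conditions.

Let $\rho_n$ be the second largest absolute value of an eigenvalue, counted with multiplicity, of simple random walk on $G_n$. Let $p_j(x,y)$ be the probability that non-backtracking random walk from $x$ is at $y$ after $j$ steps.
\begin{enumerate}
\item[(H1)] $(1-\rho_n)^{-1}=n^{o(1)}$.
\item[(H2)] There is $\delta>0$ such that $\sum_{x\in V_n}p_j(x,x)\le n^{1/2-\delta}$ for all $j\ge1$ and all large $n$.
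\end{enumerate}

To describe the limit when $d<\infty$, set $\theta=(d-1)\big(1-(1-(d-1)^{-2})^{q/2}\big)$ and $h=\theta/(1-\theta)$, and
\begin{equation}\label{eq:constants}
\begin{aligned}
\kappa&=\frac{2(d-2)}{3(d-1)},&\qquad \gamma_=&=\frac{(d-2)(d-3)}{3d(d-1)}+\frac{(d-2)^2}{d(d-1)}\,h,\\
\mu&=1+\frac{d-2}{d-1}\,h,& \gamma_{\ne}&=\frac{d-2}{d}+\frac{(d-2)^2}{d(d-1)}\,h.
\end{aligned}
\end{equation}
For $d=\infty$ we use the limiting values $\theta=0$, $\kappa=\frac23$, $\mu=1$, $\gamma_==\frac13$, $\gamma_{\neq}=1$.

\begin{defn}[The limit]\label{def:limit}
Independently for each colour $c$, sample $(x_1,\dots,x_{k_c},y)\in(0,\infty)^{k_c+1}$ with density proportional to
\[
y^{-1/2}\exp\big(-\lambda X-\tfrac\kappa2X^2\big),\qquad X=y+x_1+\dots+x_{k_c},
\]
and an independent Poisson--Dirichlet sequence $(w_j)_{j\ge1}$ of parameter $\frac12$. Take segments of lengths $x_i$ and circles of lengths $yw_j$. Mark the ends of the segments with the labels of the sources of colour $c$, according to a uniform pairing.

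Next, sample a Poisson process of unordered pairs of points of all these pieces. Its intensity with respect to length is $\gamma_=$ for two points of the same colour and $\gamma_{\ne}$ otherwise. Identify the two points of each of these finitely many pairs. Equip each component with its path metric and with $\mu$ times its length measure. We let $\cC^{d,\lambda}=(\cC_j)_{j\ge1}$ be the list of components by decreasing mass.
\end{defn}

Let $\cC^n=(\cC^n_j)_{j\ge 1}$ be the list of odd clusters by decreasing size. Each carries its intrinsic graph distance and its counting measure, both divided by $\sqrt n$, and is marked at the sources it contains. The list is completed by copies of the one-point space $o$ of mass zero. We compare marked spaces with the Gromov--Hausdorff--Prokhorov distance $\ghp$. This is the infimum, over isometric embeddings in a common space, of the sum of the Hausdorff distance, the Prokhorov distance, and the largest distance between marks with the same label. We truncate it at $1$, and set it to $1$ if the sets of labels differ.

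\begin{thm}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. There are sets $\mathcal S_n$ of $2k$-tuples of distinct vertices, with $|\mathcal S_n|=(1-o(1))n^{2k}$, such that the following holds for every choice of $\s\in\mathcal S_n$. The currents can be coupled with $\cC^{d,\lambda}$ so that
\[
\sum_{j\ge1}\ghp(\cC_j^n,\cC_j)\underset{n\to\infty}{\longrightarrow}0\qquad\text{in probability.}
\]
Moreover, with probability tending to one, every cluster that is not odd has at most $\log^2n$ vertices.
\end{thm}

\begin{rem}
The case $k=0$ of sourceless currents is included. Some restriction on the sources is to be expected in bounded degree, since two adjacent sources can be joined by a single edge. The hypotheses exclude bipartite graphs, hypercubes and tori, about which we prove nothing.
\end{rem}

For the proof, we cut the odd edges into non-backtracking paths and loops, which repel each other, and regard the even edges as a subcritical percolation. Contacts between long paths and loops form an approximately Poisson process (Section~\ref{sec:model}). The repulsion tilts this process and produces the factor $e^{-\kappa X^2/2}$, and the surviving contacts are the gluing points (Section~\ref{sec:limit}).

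Several ingredients come from elsewhere. Pairing the edges at each vertex is the device behind random wire models \cite{BU}. Our tightness bound is in the spirit of Fisher's comparison with self-avoiding walk \cite{Fis}. Poisson approximation for non-backtracking walks on expanders appears in \cite{AL}, and conditions on these walks were used for percolation in \cite{Nac} and for self-avoiding walk in \cite{Yad}. Poisson--Dirichlet laws are predicted for the long loops of many loop soups \cite{NCSOS,BU}, and the odd edges on $K_n$ were studied numerically in \cite{LZFD}.

For critical Erd\H os--R\'enyi graphs, the limit of the component sizes \cite{Ald} was refined to a limit of metric spaces in \cite{ABBG}. There the components have size $n^{2/3}$ and converge to continuum random trees with finitely many identifications. Here size and diameter both have order $\sqrt n$, and each limiting component is a finite metric graph. We know of no earlier metric limit for these currents, even on $K_n$, and of no earlier limit for their cluster sizes on expanders of bounded degree.

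\begin{cor}[Examples]\label{cor:examples}
\leavevmode
\begin{enumerate}[(i)]
\item On $K_n$, the conclusion of Theorem~\ref{thm:main} holds with $d=\infty$ for every choice of distinct sources. In particular, it contains \cite[Theorem~1.1]{KPP}.
\item Theorem~\ref{thm:main} applies whenever \textup{(H1)} holds and $d_n\ge n^{1/2+\delta}$ for some $\delta>0$.
\item Let $d\ge3$ be fixed, let $G_n$ be a uniform $d$-regular graph on $\{1,\dots,n\}$, and let $\s=(1,\dots,2k)$. Then the conclusion holds for the law of the currents given $G_n$, in probability over $G_n$.
\end{enumerate}
\end{cor}

\begin{cor}[Universality of the double current]\label{cor:univ}
Let $d<\infty$ and $a=\sqrt{(d-2)/(d-1)}$. If $q=2$, then $\cC^{d,\lambda}$ has the law of $\cC^{\infty,\lambda/a}$ with distances multiplied by $1/a$ and masses by $d/(a(d-1))$. If $q=1$, then $\cC^{d,\lambda}$ does not have the law of any rescaling of any $\cC^{\infty,\lambda'}$.
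\end{cor}

In Section~\ref{sec:phi4} we show that these graphs can replace $K_n$ in the Griffiths--Simon approximation of the $\varphi^4$ measure and in the construction of the tangling probabilities of \cite{GPPS}.

\subsubsection*{Notations}
The letter $C$ denotes constants independent of $n$, which is always large. We abbreviate ``with probability tending to one'' to w.h.p. The total mass of a measure $\M$ is $|\M|$, and $(-1)!!=1$.

\section{The random current model on an expander}\label{sec:model}

In this section, in the proof of Proposition~\ref{prop:main} and in the appendix, we write $d$ for $d_n$, while $\theta,\kappa,\mu,\gamma_=,\gamma_{\neq}$ keep their limiting values. We assume (H1) and (H2), and set
\begin{gather*}
b=d-1,\qquad t=\tanh\beta,\qquad z=bt,\qquad p=1-(1-t^2)^{q/2},\qquad\theta_n=bp,\\
\tau=\lceil(1-\rho_n)^{-2}\log^2n\rceil,\quad L=10\tau,\quad R=\lfloor\log_b\log n\rfloor,\quad\eps=n^{-1/2}\lceil\sqrt n/\log n\rceil.
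\end{gather*}
Thus $\tau=n^{o(1)}$ and $\theta_n\to\theta$. Balls of radius $R$ and $2R$ in $G_n$ have $O(\log n)$ and $O(\log^2n)$ vertices. Since $p\le t^2$, $b\ge2$ and $b^{R+1}>\log n$,
\begin{equation}\label{eq:sub}
\theta_n\le\tfrac23,\qquad\theta_n^{R+1}\le2/\log n,\qquad dp\le\tfrac45.
\end{equation}
Let $\xi$ be Bernoulli bond percolation on $G_n$ with parameter $p$. The word \emph{open} always refers to $\xi$. The size of a $\xi$-cluster is dominated by the total progeny of a branching process with $\mathrm{Bin}(d,p)$ offspring. It therefore has mean at most $5$ and exponential tails, uniformly in $n$.

An \emph{immersion} is a graph homomorphism that is injective on the neighbours of each vertex. A \emph{strand} of length $\ell$ is an immersion in $G_n$ of the segment $\{0,\dots,\ell\}$ with $\ell\ge1$ (a \emph{path}), or of the cycle $\mathbb Z/\ell\mathbb Z$ with $\ell\geq3$ (a \emph{loop}). A list $\omega$ of strands is thus an immersion $\phi$ of a disjoint union $\cT$ of segments and cycles. The vertices of $\cT$ are called \emph{indices}. Write $|\omega|$ for the total length, let $N_v=|\phi^{-1}(v)|$, and define
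\[
F(\omega)=\one[\text{no edge is traversed twice}]\prod_{v\in V_n}\frac1{(2N_v-1)!!}.
\]
If $\omega'$ and $\omega''$ are restrictions of $\omega$ to disjoint sets of indices, then
\begin{equation}\label{eq:rep}
F(\omega)\le F(\omega')F(\omega'')\le1.
\end{equation}

A \emph{configuration} consists of a pairing of $\{1,\dots,2k\}$ and a list $\omega$ of $k$ paths and $m\ge0$ loops. If $u<u'$ is the $i$-th pair, we call $s_u$ and $s_{u'}$ the first and last vertices of the $i$-th path. Let $\M_k$ give a configuration with loop lengths $\ell_1,\dots,\ell_m$ the mass
\begin{equation}\label{eq:M}
\one[s_1,\dots,s_{2k}\text{ distinct}]\;F(\omega)\;t^{|\omega|}\;\frac1{m!}\prod_{j=1}^m\frac1{2\ell_j}.
\end{equation}
Let $\bP$ be the normalisation of $\M_{k_1}\otimes\dots\otimes\M_{k_q}$, together with an independent $\xi$.

\begin{lem}[Strand expansion]\label{lem:exp}
Under $\bP$ conditioned on $\s$, the union of $\xi$ and all strands has the law of the trace, the odd clusters being those that contain a strand. Moreover,
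\begin{equation}\label{eq:corr}
\sum_{s_1,\dots,s_{2k}\ \mathrm{distinct}}\langle\sigma_{s_1}\cdots\sigma_{s_{2k}}\rangle_n=|\M_k|/|\M_0|.
\end{equation}
\end{lem}

\begin{proof}
Let $H\subset E_n$ have $S=\{s_1,\dots,s_{2k}\}$ as its set of vertices of odd degree. Add one half-edge at each source, so that each vertex $v$ has an even degree $2N_v$. There are $\prod_v(2N_v-1)!!$ ways to pair the half-edges at all vertices. These correspond bijectively to the decompositions of $H$ into $k$ trails joining the sources and some closed trails. A closed trail of length $\ell$ has $2\ell$ parametrisations. Hence the configurations with endpoints $\s$ and edge set $H$ have total mass $t^{|H|}$. The high-temperature expansion now gives \eqref{eq:corr}.

Under $\mathbb P_n^S$, summing over the values of given parity on each edge shows that the set $H$ of odd edges has probability proportional to $t^{|H|}$. Given $H$, the other edges are positive independently, with probability $1-1/\cosh\beta=1-\sqrt{1-t^2}$ (see also \cite{LW}). Taking the union over the colours gives the first claim.
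\end{proof}

Let $P$ be the transition matrix of non-backtracking walk on the $nd$ directed edges. There are $ndb^{\ell-1}$ paths and $b^\ell\operatorname{tr}P^\ell$ loops of length $\ell$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}[Decorrelation]\label{lem:mix}
For $j\ge\tau/2$ and all directed edges $e,f$, one has $|ndP^j(e,f)-1|\le n^{-10}$.

Consequently, let $\phi$ consist of independent uniform strands of prescribed lengths. Take $m$ intervals of $\cT$, each containing an edge, such that every gap between consecutive intervals along a strand has length at least $\tau/2$. Then the restrictions of $\phi$ to these intervals have joint density $\exp(O(mn^{-10}))$ with respect to independent uniform immersions.
\end{lem}

In particular, on a strand of length at least $L$, the restriction of $\phi$ to an index $i$ and its neighbours is uniform up to a factor $1+O(n^{-9})$, even conditionally on the values of $\phi$ at distance at least $\tau$ from $i$.

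Call an immersion of a finite subtree $T$ of the $d$-regular tree \emph{clean} if it extends to an injective immersion of the $R$-neighbourhood of $T$.

\begin{lem}[Small trees are clean]\label{lem:tree}
If $T$ has at most $10L$ vertices, then the proportion of its immersions in $G_n$ that are not clean is at most $n^{-1/2}$.
\end{lem}

A strand is \emph{long} if its length is at least $\eps\sqrt n$, and \emph{short} otherwise. Fix $A\ge1$. Prescribe the lengths and colours of a list of long paths and long loops, of total length at most $qA\sqrt n$. There are then $O(\log n)$ strands. Fix also $U\subset V_n$ with $|U|\le q\sqrt{\eps n}$; later it will be the vertex set of the short loops. Under the measure $\bQ$, the strands are independent and uniform, and $\xi$ is independent of them. \emph{For fixed $A$, all estimates under $\bQ$ are uniform in these data.}

Order the indices by strand and then by position. The ends of the paths and the origins of the loops are called \emph{special}. A pair $i<j$ is \emph{generic} if $i$ and $j$ are at distance more than $L$ in $\cT$ from each other and from the special indices.

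\begin{defn}[Contacts]
A \emph{link} between indices $i\ne j$ is a non-backtracking path from $\phi(i)$ to $\phi(j)$ whose first edge is not the image of an edge at $i$, and whose last edge is not the image of an edge at $j$.

A generic pair $i<j$ is a \emph{meeting} if $\phi(i)=\phi(j)$ and $\phi(i-1)\notin\{\phi(j\pm1)\}$. A meeting is a \emph{crossing} if also $\phi(i+1)\notin\{\phi(j\pm1)\}$, and an \emph{overlap} otherwise.

The \emph{contacts} are the meetings and the links of length at most $R$ at generic pairs. We let $\Lambda$ be the set of generic pairs that are meetings or carry an open link of length at most $R$.
\end{defn}

\begin{prop}[Poisson approximation]\label{prop:poisson}
Under $\bQ$, the following holds up to an error $o(1)$ in total variation. The endpoints of the paths are independent and uniform in $V_n$. Independently of them, the numbers of crossings, of overlaps and of open links of length at most $R$ at the various generic pairs are independent Poisson variables, with respective means
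\begin{equation}\label{eq:means}
\frac1n\,\frac{(d-2)(d-3)}{d(d-1)},\qquad\frac1n\,\frac{2(d-2)}{d(d-1)},\qquad\frac1n\,\frac{(d-2)^2}{d(d-1)}\sum_{r=1}^R\theta_n^r.
\end{equation}
Moreover, w.h.p.\ the contacts occupy disjoint sets of vertices of $G_n$, and the links among them are self-avoiding.
\end{prop}

\begin{proof}
Number the $(d-2)b^{r-1}$ non-backtracking paths of length $r$ that leave the strand at $i$, by a rule depending only on $\phi(i-1),\phi(i),\phi(i+1)$. A \emph{label} $\alpha$ is a generic pair $(i,j)$ together with one of the words ``crossing'' and ``overlap'', or with a length $1\le r\le R$ and a path number. Let $I_\alpha$ indicate that the corresponding contact is present. There are $O(\log n)$ labels for each pair, and $I_\alpha$ depends only on $\phi$ at $i$, $j$ and their neighbours.

By Lemma~\ref{lem:mix}, up to a factor $1+O(n^{-9})$, the mean $\pi_\alpha$ of $I_\alpha$ is the first number in \eqref{eq:means} for a crossing, the second for an overlap, and $(d-2)/(dn)$ for a link. Thus $\pi_\alpha\le2/n$ and $\sum_\alpha\pi_\alpha=O(\log n)$.

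Write $\alpha\sim\alpha'$ if an index of $\alpha$ is within distance $L$ of an index of $\alpha'$. There are at most $n^{3/2+o(1)}$ such pairs of labels. By \cite[Theorem~2]{AGG}, the total variation distance between $(I_\alpha)$ and independent Poisson variables with the same means is at most $4(\Sigma_1+\Sigma_2+\Sigma_3)$, where
\[
\Sigma_1=\sum_{\alpha\sim\alpha'}\pi_\alpha\pi_{\alpha'},\quad
\Sigma_2=\sum_{\alpha\sim\alpha',\,\alpha\ne\alpha'}\bQ[I_\alpha I_{\alpha'}],\quad
\Sigma_3=\sum_\alpha\bQ\Big[\big|\bQ[I_\alpha-\pi_\alpha\mid I_{\alpha'},\,\alpha'\not\sim\alpha]\big|\Big].
\]
We have $\Sigma_1\le n^{-1/2+o(1)}$, and $\Sigma_3=O(n^{-9}\log n)$ by Lemma~\ref{lem:mix}. To bound $\Sigma_2$, let $(i,j)$ and $(i',j')$ be the pairs of $\alpha$ and $\alpha'$.

Suppose first that one of these four indices is at distance more than $\tau$ from the other three. Condition on $\phi$ at those three and their neighbours. The isolated index must be mapped within distance $R$ of the image of its partner, which has conditional probability $O(\log n/n)$. So $\bQ[I_\alpha I_{\alpha'}]=O(n^{-2}\log n)$, and these terms contribute at most $n^{-1/2+o(1)}$.

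Otherwise $|i-i'|\le\tau$ and $|j-j'|\le\tau$, because both pairs are generic and increasing. For each $\alpha$ there are $n^{o(1)}$ such $\alpha'$. Consider the windows $[i-2\tau,i+2\tau]$ and $[j-2\tau,j+2\tau]$. Up to a factor $2$ in probability, we may assume that $\phi$ is uniform on their union. When $I_\alpha=1$, we form a tree $T$ from the two windows. For a link of length $r$, we join $i$ to $j$ by a segment of length $r$. For a meeting, we identify the maximal intervals starting at $i$ and $j$ along which the images of the windows coincide.

For a given shape $T$, the possible images of the two windows together with such a contact are exactly the immersions of $T$. Summing Lemma~\ref{lem:tree} over pairs and shapes, the expected number of contacts whose tree is not cleanly immersed is at most $2n^{-1/2}\sum_\alpha\pi_\alpha\,(1+o(1))$.

If the immersion is clean, the link, if there is one, is self-avoiding, and any contact at $(i',j')$ lifts to a contact between the two windows in the $d$-regular tree. Two segments in a tree have only one contact. If they are disjoint, it is the path joining them. If they intersect, it is the first common point along the first segment. So $I_{\alpha'}=0$ in the clean case, and altogether $\Sigma_2\le n^{-1/2+o(1)}$.

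It follows also that w.h.p.\ all links among the contacts are self-avoiding, and no two distinct contacts have $\alpha\sim\alpha'$. If two contacts with $\alpha\not\sim\alpha'$ share a vertex, then four indices at mutual distance more than $L$ are mapped within distance $2R$ of the image of one of them. This has probability $O(n^2(\log^2n/n)^3)$. The last assertion of the proposition follows.

Given any $\phi$ satisfying that assertion, the links are open independently, with probability $p^r$. Thinning the Poisson variables gives the third mean in \eqref{eq:means}. Finally, the $I_\alpha$ depend only on indices at distance at least $L$ from the ends of the paths. The claim about endpoints therefore follows from Lemma~\ref{lem:mix}.
\end{proof}

\begin{defn}[Good event]
Let $\cG$ be the intersection of the following events.
\begin{enumerate}[(G1)]
\item Every $\xi$-cluster has at most $\log^2n$ vertices. The union of the $\xi$-clusters meeting $U$ has at most $\eps^{1/4}\sqrt n$ vertices and does not meet $\phi(\cT)$.
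\item If $i\neq j$ and $\phi(i)=\phi(j)$, then the pair is generic. Every open self-avoiding link has length at most $R$ and joins a generic pair.
\item No two distinct indices $i,j$ satisfy $\phi(i+u)=\phi(j+u)$ for all $0\le u\le\tau$, or $\phi(i+u)=\phi(j-u)$ for all $0\le u\le\tau$.
\item The contacts occupy disjoint sets of vertices, and $|\Lambda|\le\log n$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:good}
One has $\bQ[\cG]\to1$.
\end{lem}

\begin{proof}
The first part of (G1) follows from the exponential tails. The union of the $\xi$-clusters meeting $U$ has expected size $O(\sqrt{\eps n})$, and each $\phi(i)$ is uniform up to a factor $2$. Markov's inequality and a union bound over $i$ give the second part.

For (G2), regard an equality $\phi(i)=\phi(j)$ as an open link of length $r=0$. Suppose that $j=i+u$ with $1\le u\le L$. The strand from $i$ to $j$, followed by the reversed link, is a non-backtracking path of length $u+r$ that returns to its starting point. By Lemma~\ref{lem:mix} and (H2), the expected number of open self-avoiding links of length $r$ between $i$ and $j$ is at most
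\[
2p^r\,\frac{db^{u+r-1}\sum_xp_{u+r}(x,x)}{ndb^{u-1}}\le2\theta_n^r\,n^{-1/2-\delta}.
\]
The sum over $i,u,r$ is $O(Ln^{-\delta})$. If $i$ and $j$ are at distance more than $L$, the same expectation is at most $3\theta_n^r/n$. Summing over the $O(L\sqrt n\log n)$ such pairs that are not generic gives $o(1)$. Summing over all pairs and all $r>R$ gives $O(1/\log n)$, by \eqref{eq:sub}.

Given (G2), only generic pairs matter in (G3), and each violates it with probability $O(2^{-\tau}/n)$. Finally, (G4) follows from Proposition~\ref{prop:poisson}, since the means \eqref{eq:means} have a bounded sum over all pairs.
\end{proof}

Let $D_i$ be the cluster of $\phi(i)$ in the graph formed by the open edges that are not edges of $\phi(\cT)$. Divide the indices of each strand into intervals of size between $n^{1/4}$ and $2n^{1/4}$, called \emph{blocks}.

\begin{lem}[Mass of a block]\label{lem:lln}
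The variable $W=\sum_{\text{blocks }J}\big|\sum_{i\in J}(|D_i|-\mu)\big|$ satisfies $\bQ[W]=o(\sqrt n)$.
\end{lem}

\begin{proof}
Let $(i,j)$ be generic. Let $T_i$ be the union of the non-backtracking paths of length at most $R$ that leave the strand at $i$, rooted at $\phi(i)$. By Lemmas~\ref{lem:mix} and~\ref{lem:tree}, w.h.p.\ $[i-L,i+L]$ is cleanly immersed, and no index outside this interval is mapped within distance $2R$ of $\phi(i)$. The same holds for $j$. Then $T_i$ and $T_j$ are disjoint trees that meet $\phi(\cT)$ only at their roots.

An open self-avoiding path of length $R+1$ starts from $\phi(i)$ with probability at most $2\theta_n^{R+1}=o(1)$. If there is none, $D_i$ is the open cluster of the root in $T_i$. Hence $(|D_i|,|D_j|)$ can be coupled to agree w.h.p.\ with two independent copies of the following variable: the size of the root cluster in the infinite tree whose root has $d-2$ children and whose other vertices have $b$ children. Its mean is $1+(d-2)p/(1-\theta_n)$, which tends to $\mu$.

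All these variables have uniform exponential tails. So $\bQ[(|D_i|-\mu)(|D_j|-\mu)]$ is $o(1)$ uniformly over generic pairs, and $O(1)$ for all pairs. A block $J$ contains $O(L|J|)$ pairs that are not generic. The sum over $J$ therefore has second moment $o(|J|^2)$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Let $\cT/\Lambda$ be the graph obtained from $\cT$ by identifying the two indices of each pair of $\Lambda$. Let $\omega_c$ be the list of strands of colour $c$. A contact is \emph{monochrome} if its two indices have the same colour.

\begin{lem}[Weight and distances]\label{lem:geom}
On $\cG$, the following statements hold.
\begin{enumerate}[(i)]
\item There are $O(\tau\log n)$ pairs $i\ne j$ with $\phi(i)=\phi(j)$, and the indices of each are within distance $2\tau$ in $\cT/\Lambda$.
\item The endpoints of the paths are distinct, and
\[
\prod_cF(\omega_c)=\Phi:=\one[\text{no monochrome overlap}]\;3^{-\#\{\text{monochrome crossings}\}}.
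\]
\item Two indices are connected in $\cT/\Lambda$ if and only if their images are connected in $\phi(\cT)\cup\xi$. In that case the two distances differ by $O(\tau^2\log n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i<j$ with $\phi(i)=\phi(j)$. This pair is generic by (G2). If it is not a meeting, then $\phi(i-1)=\phi(j')$ for a neighbour $j'$ of $j$. The pair $(i-1,j')$ is again increasing, and generic by (G2), so we can iterate. The second index keeps its direction, since strands do not backtrack. By (G3) we reach a meeting within $\tau$ steps, and it is an overlap if we have made at least one step. With (G4), this proves (i).

The endpoints are distinct by (G2). A monochrome overlap makes one of the $F(\omega_c)$ vanish. If there is none, the previous paragraph shows that any two indices with the same colour and the same image form a crossing. Then no colour traverses an edge twice, and by (G4) no colour visits a vertex three times. Each double visit contributes a factor $1/3$. This proves (ii).

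A geodesic of $\cT/\Lambda$ uses each identification at most once, and each can be replaced by an open path of length at most $R$. So its image gives a walk in $\phi(\cT)\cup\xi$ that is longer by at most $R\log n$.

Conversely, consider a geodesic of $\phi(\cT)\cup\xi$ between two vertices of $\phi(\cT)$. It is a concatenation of edges of $\phi(\cT)$ and of open self-avoiding paths that join distinct vertices of $\phi(\cT)$ and use none of its edges. Lift each piece of the first kind to an edge of $\cT$. Lift the two ends of each piece of the second kind to any two indices. The piece is a link between them, so they form a pair of $\Lambda$ by (G2). The lifts can fail to join up only at vertices with several preimages. By (i) there are $O(\tau\log n)$ of these, and each costs at most $2\tau$ steps.
\end{proof}

We now compute the effect of the weight $\Phi$. Weighting a Poisson variable $N$ of mean $m$ by $u^N$, with $u\in[0,1]$, gives $e^{-(1-u)m}$ times the Poisson law of mean $um$. At a monochrome generic pair, $\Phi$ removes the overlaps and two thirds of the crossings. By \eqref{eq:means}, the intensity removed is
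\[
\frac1n\Big(\frac{2(d-2)}{d(d-1)}+\frac23\,\frac{(d-2)(d-3)}{d(d-1)}\Big)=\frac1n\,\frac{2(d-2)}{3(d-1)}=\frac{\kappa+o(1)}n.
\]
The remaining intensity of meetings and open links is $(\gamma_=+o(1))/n$ at a monochrome pair, and $(\gamma_{\ne}+o(1))/n$ at any other pair. With $X_c=|\omega_c|/\sqrt n$, there are $(X_c^2/2+o(1))n$ generic pairs of colour $c$. Proposition~\ref{prop:poisson} thus gives
\begin{equation}\label{eq:tilt}
\Big\|\bQ\big[\Phi\,;\,(\s,\Lambda)\in\cdot\,\big]-e^{-\frac\kappa2\sum_cX_c^2}\;\mathrm{Unif}\otimes\mathrm{Poi}\Big\|_{\mathrm{TV}}=o(1).
\end{equation}
Here $\mathrm{Unif}$ is the uniform law of the endpoints. The measure $\mathrm{Poi}$ is the law of the support of independent Poisson variables at the generic pairs, with means $\gamma_=/n$ or $\gamma_{\neq}/n$.

\begin{lem}[Very long strands]\label{lem:apriori}
Let $u_\ell$ and $v_\ell$ be the sums of $t^\ell F$ over all paths and over all loops of length $\ell$, respectively. Then
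\[
u_\ell\le Cne^{-\ell/\sqrt n}\quad(\ell\ge1),\qquad v_\ell\le Ce^{-\ell/\sqrt n}\quad(\ell\ge\tau),\qquad v_\ell\le Cn^{1/2-\delta}\quad(\ell<\tau).
\]
\end{lem}

\begin{proof}
The last bound follows from (H2), since there are at most $db^{\ell-1}\sum_xp_\ell(x,x)$ loops of length $\ell$.

Fix $K\geq1$ with $3e^{-\kappa K^2/2}\le e^{-2K(|\lambda|+2)}$, and let $\ell_0=\lceil K\sqrt n\rceil$. By Lemmas~\ref{lem:good} and~\ref{lem:geom} and \eqref{eq:tilt}, the mean of $F$ for a uniform path of length $\ell_0$ tends to $e^{-\kappa K^2/2}$. A strand of length $\ell$ contains $m=\lfloor\ell/(\ell_0+\tau)\rfloor$ intervals of length $\ell_0$ separated by gaps of length at least $\tau$. By \eqref{eq:rep} and Lemma~\ref{lem:mix}, the mean of $F$ for a uniform such strand is at most $(3e^{-\kappa K^2/2})^m$. On the other hand,
\[
z^\ell e^{\ell/\sqrt n}\le e^{(|\lambda|+2)\ell/\sqrt n}\le e^{2K(|\lambda|+2)(m+1)}.
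\]
Finally, there are at most $2nb^\ell$ paths of length $\ell$, and at most $2b^\ell$ loops if $\ell\ge\tau$.
\end{proof}

\section{Scaling limit of the clusters}\label{sec:limit}

We compare the currents with their limit through a discrete object that can be read from both.

\begin{defn}[Diagram]
The \emph{diagram} $\fd$ of a sample of $\bP$ consists of the pairings, the lists of lengths of the paths and long loops of each colour, and the set $\Lambda$ formed by these strands. If some path is short, we give $\fd$ an arbitrary value. Let $\cC(\fd)$ be the list of components of $\cT/\Lambda$, with distances divided by $\sqrt n$, mass $\mu/\sqrt n$ for each index, and marks at the ends of the paths.

The diagram $\fd_n^*$ is obtained from Definition~\ref{def:limit} as follows, with an arbitrary value if a segment is shorter than $\eps$. Discard the circles shorter than $\eps$. List the others in random order, with uniform origins and orientations. Multiply all lengths and positions by $\sqrt n$ and round them down. Keep the glued pairs that become generic.
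\end{defn}

Given its lengths, the set of pairs of $\fd^*_n$ has law $\mathrm{Poi}$. For two lists of spaces, each completed by infinitely many copies of $o$, let $\mathsf D$ be the infimum over bijections between the lists of the sum of the distances $\ghp$. Finally, set
\[
\mathcal I_k=\frac1{\Gamma(k+\frac12)}\int_0^\infty x^{k-1/2}e^{-\lambda x-\kappa x^2/2}\,\mathrm dx.
\]

\begin{prop}\label{prop:main}
As $n\to\infty$, the following statements hold.
\begin{enumerate}[(i)]
\item The total variation distance between the law of $(\s,\fd)$ under $\bP$ and the product of the uniform law on $V_n^{2k}$ with the law of $\fd^*_n$ tends to $0$.
\item Under $\bP$, $\mathsf D(\cC^n,\cC(\fd))\to0$ in probability, and w.h.p.\ every cluster that is not odd has at most $\log^2n$ vertices.
\item $|\M_k|/|\M_0|=(1+o(1))\,(2k-1)!!\,\big(n^{3/2}d_n/(d_n-1)\big)^k\,\mathcal I_k/\mathcal I_0$ for every $k\geq0$.
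\end{enumerate}
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (i), the law of $\s$ under $\bP$ is within $o(1)$ of uniform. Hence, on average over uniform $\s$, the conditional law of $\fd$ is within $o(1)$ of the law of $\fd_n^*$, and the conditional versions of (ii) hold. By Markov's inequality, these statements hold uniformly over a set $\mathcal S_n$ of $(1-o(1))n^{2k}$ tuples of distinct vertices. For $\s\in\mathcal S_n$, Lemma~\ref{lem:exp} then lets us couple the currents with the limit so that $\fd=\fd^*_n$ w.h.p.

The limit has finitely many glued pairs, whose points are almost surely distinct and interior. So w.h.p.\ they all lie on retained pieces and become generic. The discarded circles are then components on their own, and their total length tends to $0$. The number of retained pieces is $O(\log n)$, with a random constant, and rounding changes each of them by $O(n^{-1/2})$. Therefore $\mathsf D(\cC(\fd_n^*),\cC^{d,\lambda})\to0$ in probability, and so does $\mathsf D(\cC^n,\cC^{d,\lambda})$.

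It remains to order the clusters. The masses of the $\cC_j$ are positive and summable. They are almost surely distinct, being multiples of sums over disjoint finite sets of lengths that have a joint density. So for fixed $J$, w.h.p.\ a nearly optimal bijection matches $\cC_j^n$ with $\cC_j$ for all $j\le J$. By the triangle inequality, the terms with $j>J$ then sum to at most $o(1)+2\sum_{j>J}\ghp(\cC_j,o)$. This last series is convergent, since the diameter of $\cC_j$ is at most its mass. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: the limiting lengths.} Consider one colour, with $k$ segments. Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $e^{-y}\,\mathrm dy/(2y)$. Its sum $Y_0$ has density $y^{-1/2}e^{-y}/\Gamma(\frac12)$. This sum is independent of the ranked points divided by $Y_0$, which have the Poisson--Dirichlet law of parameter $\frac12$ \cite[Chapter~9]{Kin}. Let $Y_\eps$ be the sum of the points in $[\eps,\infty)$, and set
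\[
f_\eps=\exp\big(Y_\eps-\lambda X_\eps-\tfrac\kappa2X_\eps^2\big),\qquad X_\eps=Y_\eps+x_1+\dots+x_k.
\]
We regard $f_\eps$ as a density with respect to the product of Lebesgue measure for $(x_i)\in(0,\infty)^k$ and the law of $\Pi$. Then $f_0$ defines $\mathcal I_k$ times the law of the lengths in Definition~\ref{def:limit}. Since $f_\eps\le Ce^{-\sum x_i}$, dominated convergence gives $f_\eps\to f_0$ in $L^1$.

Under the density $f_\eps$, the $x_i$ and the points $y_1,\dots,y_m\ge\eps$ of $\Pi$, listed in random order, are distributed according to
\begin{equation}\label{eq:cont}
e^{-\lambda X_\eps-\kappa X_\eps^2/2}\;\frac{c_\eps}{m!}\prod_{j=1}^m\frac{\mathrm dy_j}{2y_j}\prod_{i=1}^k\mathrm dx_i,\qquad c_\eps:=\exp\Big(-\int_\eps^\infty\frac{e^{-y}}{2y}\,\mathrm dy\Big).
\end{equation}
So \eqref{eq:cont} is within $o(1)$, in total variation, of $\mathcal I_k$ times the law of the truncated limiting lengths.

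\medskip
\emph{Step 2: configurations of bounded length.} For one colour, let $\cE_A$ be the event that all paths are long, the long strands have total length at most $A\sqrt n$, and the short loops have total length at most $\sqrt{\eps n}$. We use the same name for the intersection over the colours. Let $Z^{\mathrm{sh}}$ be the $\M_0$-mass of the lists of short loops of total length at most $\sqrt{\eps n}$, and define
\[
\mathcal N_k=(2k-1)!!\,\big(n^{3/2}d/b\big)^k\,Z^{\mathrm{sh}}/c_\eps.
\]
Split each list of loops into its short and long sublists. The factor $1/m!$ in \eqref{eq:M} then becomes one such factor for each sublist. Denoting the short sublist by $\zeta$, we may describe $\M_k/\mathcal N_k$ on $\cE_A$ by four operations.
\begin{enumerate}[(a)]
\item Choose a uniform pairing, and choose $\zeta$ with probability $\M_0(\zeta)/Z^{\mathrm{sh}}$.
\item Choose the lengths of the paths and the lengths $\ell_1,\dots,\ell_m$ of the long loops, with total $X\sqrt n\le A\sqrt n$, with weight
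\begin{equation}\label{eq:disc}
n^{-k/2}\,z^{X\sqrt n}\,\frac{c_\eps}{m!}\prod_{j=1}^m\frac{\operatorname{tr}P^{\ell_j}}{2\ell_j}=(1+o(1))\,n^{-k/2}e^{-\lambda X}\,\frac{c_\eps}{m!}\prod_{j=1}^m\frac1{2\ell_j}.
\end{equation}
\item Choose independent uniform strands $\omega$ with these lengths.
\item Multiply by $\one[\text{endpoints distinct}]\,F(\zeta\cup\omega)/F(\zeta)$, which lies in $[0,1]$ by \eqref{eq:rep}.
\end{enumerate}
There are $O(\log n)$ lengths, each at least $\sqrt n/\log n$. So, up to a uniform factor $1+o(1)$, \eqref{eq:disc} is the mass of the corresponding rounding cell under \eqref{eq:cont} with the term $\kappa X_\eps^2/2$ omitted. In particular, the weights \eqref{eq:disc} have a sum that is bounded for fixed $A$. Uniform errors $o(1)$ under $\bQ$ therefore remain $o(1)$ after summing over (a) and (b).

Now take the product over the colours, and let $U$ be the vertex set of all short loops. On $\cG$, the set $U$ does not meet $\phi(\cT)$, so the product of the factors (d) equals $\Phi$ by Lemma~\ref{lem:geom}. Lemma~\ref{lem:good} and \eqref{eq:tilt} thus restore the factors $e^{-\kappa X_c^2/2}$, and give $(\s,\Lambda)$ the law $\mathrm{Unif}\otimes\mathrm{Poi}$. Combining this with Step 1, we obtain
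\begin{equation}\label{eq:trunc}
\Big\|\bigotimes_c\frac{\M_{k_c}}{\mathcal N_{k_c}}\big[\cE_A,\ (\s,\fd)\in\cdot\,\big]-\Big(\prod_c\mathcal I_{k_c}\Big)\,\mathrm{Unif}\otimes\mathbb P\big[\cE^*_A,\ \fd_n^*\in\cdot\,\big]\Big\|_{\mathrm{TV}}=o(1).
\end{equation}
Here the first measure includes the independent $\xi$. The event $\cE_A^*$ requires that no segment be shorter than $\eps$, and that the rounded lengths of each colour sum to at most $A\sqrt n$. Its probability tends to one as $n\to\infty$ and then $A\to\infty$.

\medskip
\emph{Step 3: tightness.} Removing one loop and using \eqref{eq:rep}, we find for every function $g\ge0$ that
\[
\M_0\Big[\sum_jg(\ell_j)\Big]\le|\M_0|\sum_\ell\frac{v_\ell}{2\ell}\,g(\ell).
\]
By Lemma~\ref{lem:apriori}, under $\M_0/|\M_0|$ the expected total length is at most $C\sqrt n$. The expected total length of the short loops is at most $C(\tau n^{1/2-\delta}+\eps\sqrt n)\le C\eps\sqrt n$.

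Again by \eqref{eq:rep}, for each pairing $\M_k$ is bounded by the product of $\M_0$ and $k$ copies of the measure $t^\ell F$ on paths. Lemma~\ref{lem:apriori} gives
\[
\sum_\ell u_\ell\le Cn^{3/2},\qquad\sum_\ell\ell u_\ell\le Cn^2,\qquad\sum_{\ell<\eps\sqrt n}u_\ell\le C\eps n^{3/2}.
\]
Markov's inequality now yields, with $C$ independent of $A$,
\begin{equation}\label{eq:tight}
\M_k[\cE_A^c]\le Cn^{3k/2}\,|\M_0|\,\big(A^{-1}+\sqrt\eps\big).
\end{equation}
Taking $k=0$ and a large fixed $A$, and using \eqref{eq:trunc} for one colour, we get $|\M_0|\le2\M_0[\cE_A]\le C\mathcal N_0$. Hence $\M_k[\cE_A^c]/\mathcal N_k\le C/A+o(1)$ for every $k$. Letting $A\to\infty$ in \eqref{eq:trunc} proves that $|\M_k|/\mathcal N_k\to\mathcal I_k$, and gives (i) and (iii).

\medskip
\emph{Step 4: the clusters.} By Steps 2 and 3 and Lemmas~\ref{lem:good} and~\ref{lem:lln}, it suffices to prove (ii) on $\cE_A\cap\cG$ and assuming that $W=o(\sqrt n)$.

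A cluster that is not odd is a $\xi$-cluster, so it has at most $\log^2n$ vertices. By (G1), no cluster meets both $U$ and $\phi(\cT)$, and the clusters meeting $U$ have total size at most $\eps^{1/4}\sqrt n$. Matching these with $o$ costs at most $2\eps^{1/4}$.

The remaining odd clusters are the components of $\phi(\cT)\cup\xi$ that meet $\phi(\cT)$. By Lemma~\ref{lem:geom}(iii) they correspond bijectively to the $O(\log n)$ components of $\cT/\Lambda$. Each is the union of the sets $D_i$ over the indices of its component. The correspondence $\{(v,i):v\in D_i\}$ respects the marks, and has distortion $n^{o(1)}$ by Lemma~\ref{lem:geom}(iii) and (G1). Before rescaling, we can therefore embed both spaces in a common one so that corresponding points are within distance $n^{o(1)}$.

If $D_i\cap D_j\ne\emptyset$ with $i\neq j$, then either $\phi(i)=\phi(j)$, or $i$ and $j$ are joined by an open self-avoiding link and form a pair of $\Lambda$. This concerns $O(\tau\log n)$ indices. So the counting measure of the cluster differs from the sum of the counting measures of the $D_i$ by a mass $n^{o(1)}$.

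Each block $J$, together with $\bigcup_{i\in J}D_i$, has diameter $O(n^{1/4})$ in the common space. Comparing the measures block by block, the rescaled distances $\ghp$ sum over all components to at most $n^{-1/4+o(1)}+W/\sqrt n=o(1)$. This proves (ii).
\end{proof}

We turn to the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Conditioning on all steps but the last gives $p_j(x,x)\le1/(d_n-1)$, which proves (ii). On $K_n$ we have $\rho_n=1/(n-1)$, and all tuples of distinct vertices are equivalent under automorphisms. The partition of the sources and the sizes of their clusters are read from the marks and the masses, and the limiting masses are positive. This proves (i).

For (iii), Friedman's theorem \cite{Fri} gives $\rho_n\le2\sqrt{d-1}/d+o(1)$ w.h.p. Then (H1) holds and $\tau\le\tau_0:=C\log^2n$. The first part of Lemma~\ref{lem:mix} uses only (H1), and gives (H2) for $j\ge\tau_0$.

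Let $Q_\ell$ be the number of cycles of length $\ell$. A non-backtracking walk that returns to its starting point goes round a cycle during some interval of time. Hence, for $j\le\tau_0$,
\[
\sum_xp_j(x,x)\le\tau_0\sum_{\ell\le\tau_0}\frac{2\ell Q_\ell}{d(d-1)^{\ell-1}}.
\]
In the configuration model, for $\ell\le\tau_0$,
\[
\mathbb E[2\ell Q_\ell]\le\frac{(nd(d-1))^\ell}{\prod_{i=1}^\ell(nd-2i+1)}\le2(d-1)^\ell.
\]
That model is simple with probability bounded away from zero, and is then uniform \cite{Bol}. So the previous bound has expectation $O(\tau_0^2)$, and (H2) holds w.h.p.\ with $\delta=1/4$.

Let $\Delta(G_n,\s)$ be the infimum over couplings of $\mathbb E[1\wedge\sum_j\ghp(\cC^n_j,\cC_j)]$, plus the probability that a cluster that is not odd has more than $\log^2n$ vertices. Applying Theorem~\ref{thm:main} to the worst graphs satisfying the above bounds, the average of $\Delta(G_n,\s)$ over $\s$ tends to $0$ in probability. The law of $G_n$ is invariant under relabelling, so the same is true of $\Delta(G_n,(1,\dots,2k))$.
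\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
For $q=2$ we have $\theta=1/(d-1)$ and $h=1/(d-2)$. Substituting in \eqref{eq:constants},
\[
\kappa=\tfrac23a^2,\qquad\gamma_==\tfrac13a^2,\qquad\gamma_{\ne}=a^2,\qquad\mu=d/(d-1).
\]
Multiplying all lengths by $a$ divides $\lambda$ by $a$ and divides $\kappa,\gamma_=,\gamma_{\ne}$ by $a^2$. This gives the values for $d=\infty$, and proves the first claim.

For $q=1$ the value of $h$ is strictly smaller, so $\gamma_=/\kappa<1/2$, whereas this ratio equals $1/2$ for $d=\infty$. The ratio is invariant under rescaling, and it is determined by the law of the limit. Indeed, the total length $X$ has density proportional to $x^{k-1/2}e^{-\lambda x-\kappa x^2/2}$, and given $X$ the number of branch points is Poisson with mean $\gamma_=X^2/2$.
\end{proof}

\section{Consequences for the $\varphi^4$ model}\label{sec:phi4}

Simon and Griffiths \cite{SG} obtained the $\varphi^4$ single-site measure as the limit of the magnetisation $M_n=\sum_x\sigma_x$ on $K_n$. At criticality, Deb and Mukherjee \cite{DM} extended this to nearly regular graphs with a spectral gap and degree much larger than $\sqrt n\log n$. Prodromidis and Sly \cite[Theorem~1.1]{PS} treated random $d$-regular graphs at $\lambda_n=0$, by small subgraph conditioning. Proposition~\ref{prop:main} gives a different proof of the latter convergence, which applies to deterministic graphs and to the whole window.

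\begin{thm}\label{thm:mag}
Assume \textup{(H1)} and \textup{(H2)}. Then $M_n/n^{3/4}$ converges, in distribution and with all moments, to the law with density proportional to
\[
\exp\Big(-\frac{\lambda(d-1)}{2d}\,m^2-\frac{(d-1)(d-2)}{12d^2}\,m^4\Big),
\]
where the coefficients are understood as limits if $d=\infty$.
\end{thm}

\begin{proof}
Let $X$ have density proportional to $x^{-1/2}e^{-\lambda x-\kappa x^2/2}$ on $(0,\infty)$. Since $\Gamma(k+\frac12)=2^{-k}(2k-1)!!\,\Gamma(\frac12)$, Proposition~\ref{prop:main}(iii) and \eqref{eq:corr} give
\[
n^{-3k/2}\sum_{s_1,\dots,s_{2k}\ \mathrm{distinct}}\langle\sigma_{s_1}\cdots\sigma_{s_{2k}}\rangle_n\longrightarrow\mathbb E\Big[\Big(\frac{2d}{d-1}X\Big)^k\Big].
\]
Correlations are non-negative, so the tuples with a repeated vertex contribute at most $\binom{2k}2n\langle M_n^{2k-2}\rangle_n$ to $\langle M_n^{2k}\rangle_n$. By induction on $k$ this is $O(n^{3k/2-1/2})$. Odd moments vanish. The substitution $x=(d-1)m^2/(2d)$ identifies the limits with the moments of the stated law, which is determined by its moments.
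\end{proof}

The switching lemma for the $\varphi^4$ model of \cite{GPPS} involves random even partitions, called tanglings. Their laws are limits of the partition of the sources by the double current on $K_n$, and the existence of these limits was proved in \cite{KPP}. They do not depend on the use of the complete graph.

\begin{cor}[Universality of the tangling probabilities]
Assume \textup{(H1)} and \textup{(H2)}, and let $q=2$. For $\s\in\mathcal S_n$, the partition of the sources into clusters converges in distribution. Its limit is the one obtained on $K_n$ with parameter $\lambda\sqrt{(d-1)/(d-2)}$, read as $\lambda$ if $d=\infty$.
\end{cor}

\begin{proof}
The partition is read from the marks, and is unaffected by rescaling. Apply Theorem~\ref{thm:main} and Corollaries~\ref{cor:examples}(i) and~\ref{cor:univ}.
\end{proof}

\begin{thebibliography}{NCSOS13}
\bibitem[ABBG12]{ABBG} L.~Addario-Berry, N.~Broutin, and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields}, 152:367--406, 2012.
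\bibitem[AGG89]{AGG} R.~Arratia, L.~Goldstein, and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.}, 17:9--25, 1989.
\bibitem[Aiz82]{Aiz} M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.}, 86:1--48, 1982.
\bibitem[AL07]{AL} N.~Alon and E.~Lubetzky. Poisson approximation for non-backtracking random walks. arXiv:0705.0867, 2007.
\bibitem[Ald97]{Ald} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.}, 25:812--854, 1997.
\bibitem[Bol80]{Bol} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.
\bibitem[BU18]{BU} C.~Benassi and D.~Ueltschi. Loop correlations in random wire models. arXiv:1807.06564, 2018.
\bibitem[DM20]{DM} N.~Deb and S.~Mukherjee. Fluctuations in mean-field Ising models. arXiv:2005.00710, 2020.
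\bibitem[Fis67]{Fis} M.E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.}, 162:480--485, 1967.
\bibitem[Fri08]{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.
\bibitem[GHS70]{GHS} R.B. Griffiths, C.A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.}, 11:790--795, 1970.
\bibitem[GPPS22]{GPPS} T.S. Gunaratnam, C.~Panagiotis, R.~Panis, and F.~Severo. Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition. arXiv:2211.00319, 2022.
\bibitem[Kin93]{Kin} J.F.C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.
\bibitem[KPP23]{KPP} D.~Krachun, C.~Panagiotis, and R.~Panis. Scaling limit of the cluster size distribution for the random current measure on the complete graph. arXiv:2310.02087, 2023.
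\bibitem[LP16]{LP} E.~Lubetzky and Y.~Peres. Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.}, 26:1190--1216, 2016.
\bibitem[LW16]{LW} T.~Lupu and W.~Werner. A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field. \emph{Electron. Commun. Probab.}, 21, 2016.
\bibitem[LZFD23]{LZFD} Z.~Li, Z.~Zhou, S.~Fang, and Y.~Deng. Geometric properties of the complete-graph Ising model in the loop representation. arXiv:2302.14381, 2023.
\bibitem[Nac09]{Nac} A.~Nachmias. Mean-field conditions for percolation on finite graphs. \emph{Geom. Funct. Anal.}, 19:1171--1194, 2009.
\bibitem[NCSOS13]{NCSOS} A.~Nahum, J.T. Chalker, P.~Serna, M.~Ortu\~no, and A.M. Somoza. Length distributions in loop soups. arXiv:1308.0430, 2013.
\bibitem[PS26]{PS} K.-I. Prodromidis and A.~Sly. Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702, 2026.
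\bibitem[SG73]{SG} B.~Simon and R.B. Griffiths. The $\varphi^4_2$ field theory as a classical Ising model. \emph{Comm. Math. Phys.}, 33:145--164, 1973.
\bibitem[Yad14]{Yad} A.~Yadin. Self-avoiding walks on finite graphs of large girth. arXiv:1402.6553, 2014.
\end{thebibliography}

\appendix
\section{Estimates for the non-backtracking walk}\label{app}

Sharper mixing bounds follow from the spectral analysis of \cite{LP}. The short argument below is enough for our purposes.

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We work with functions on directed edges and the $\ell^2$ norm. Let $J$ reverse the edges, and let $B$ be the orthogonal projection that averages over the edges with the same tail. Then $P=JK$ with $K=B-(I-B)/b$. On the range of $B$, the operator $BJ$ acts as simple random walk. Since $b\ge2$, every $f$ satisfies
\[
\|Kf\|^2\le\|f\|^2-\tfrac34\|(I-B)f\|^2.
\]
Let $f$ have mean zero and norm one. Put $g=Pf$ and $\|P^2f\|^2=1-\eta$. The last inequality, applied to $f$ and to $g$, shows that $\|(I-B)f\|$ and $\|(I-B)g\|$ are at most $\sqrt{4\eta/3}$. Therefore
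\[
1-\eta\le\|Kg\|\le\|BJBf\|+\tfrac12\|(I-B)f\|+\tfrac12\|(I-B)g\|\le\rho_n+\sqrt{4\eta/3}.
\]
Hence $\eta\ge(1-\rho_n)^2/9$. Since $P$ is doubly stochastic, it follows that
\[
|ndP^j(e,f)-1|\le n^2\exp\big(-(1-\rho_n)^2\lfloor j/2\rfloor/18\big),
\]
which is at most $n^{-10}$ for $j\ge\tau/2$.

For the second claim, use the Markov property. Relative to independent uniform immersions, a gap of length $j$ between directed edges $e$ and $f$ contributes a factor $ndP^{j+1}(e,f)$. Each loop containing one of the intervals contributes a further normalisation $1/\operatorname{tr}P^\ell$. There are at most $2m$ factors, each equal to $1+O(n^{-10})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $T'$ be the $R$-neighbourhood of $T$, which has $O(L\log n)$ vertices, and let $\psi$ be a uniform immersion of $T'$. All immersions of a given subtree have the same number of extensions to $T'$, so the restriction of $\psi$ to any subtree is uniform. This applies to $T$, and to the geodesic between two vertices $u,v\in T'$ at distance $j\ge1$. By (H2),
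\[
\mathbb P[\psi(u)=\psi(v)]=\frac1n\sum_xp_j(x,x)\le n^{-1/2-\delta}.
\]
By a union bound, $\psi$ fails to be injective with probability $O(L^2\log^2n)\,n^{-1/2-\delta}$, which is at most $n^{-1/2}$ for large $n$.
\end{proof}

\end{document}
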